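# A short proof of the automorphy of $\mathrm{GL}_2\otimes\mathrm{GL}_n$ in the self-dual case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a cuspidal eigenform of level one, and let $\pi$ be a regular algebraic cuspidal polarized automorphic representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$. Arias-de-Reyna, Dieulefait and Pérez proved that $f\otimes\pi$ is automorphic if it is regular and irreducible and $\pi$ has level prime to $3$. We give a much shorter proof, without machine computation, which needs only regularity.

## 1. Introduction

We abbreviate "regular algebraic, cuspidal, polarized" to RACP. For an isomorphism $\iota:\overline{\mathbb Q}_p\to\mathbb C$, let $r_\iota(\pi)$ and $\rho_{f,\iota}$ be the Galois representations attached to an RACP representation $\pi$ and an eigenform $f$.

**Theorem.** *Let $f\in S_k(\mathrm{SL}_2(\mathbb Z))$ be an eigenform and $\pi$ an RACP representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$. Suppose that the compatible system $\{\rho_{f,\iota}\otimes r_\iota(\pi)\}$ is regular, that is, has distinct Hodge–Tate weights. Then it is attached to an RACP representation of $\mathrm{GL}_{2n}(\mathbb A_{\mathbb Q})$.*

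The case $n=1$ is twisting, so we assume $n\ge2$.

### Previous results

The tensor product lifting is due to Ramakrishnan [Ra] for $n=2$ and to Kim–Shahidi [KS] for $n=3$. Dieulefait [D2] treated products of level one forms. Newton–Thorne [NT] studied tensor products with symmetric powers. For general $\pi$, the best result I know is [ADP, Theorem 1.1]. It is the theorem above with two more hypotheses: the tensor product system is irreducible, and $\pi$ has level prime to $3$. I know of no other proof of it.

### What is new

We keep the plan of [D2, ADP]: join $f$ to a CM form by congruences, replace $\pi$ by a representation with large residual images, and carry automorphy along the chain. Each part becomes simpler.

1. **The chain.** The chain in [ADP] has fifteen stages and relies on computer calculations, including one in weight $44$ and level $17$. We use four congruences to reach level $9$, and then repeat a single move. We end in spaces containing at most one form, which has CM by symmetry.
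2. **The lifting theorems.** No Steinberg representation occurs in our chain, so one argument handles every link. We do not need the semistable and mixed lifting theorems proved in [ADP], or its Hida families and weight zero lifts.
3. **The residual images.** We prove by linear algebra that irreducible groups generated by pseudo-reflections of large prime order are adequate, even if the characteristic divides $n$. This replaces the recognition theorems and the cohomology of finite classical groups used in [ADP].

Both extra hypotheses also disappear. No result of [ADP], [D1] or [D2] is used.

Several ideas are borrowed. Weight reduction by Galois conjugation and the use of a small supercuspidal prime are due to Dieulefait [D1], the latter following Khare–Wintenberger [KW]. Congruences with cuspidal types appear in [Kh]. The place $v$ in §5 follows Khare–Larsen–Savin [KLS]. Section 6 uses Harris's tensor product trick [H], as developed in [BLGGT] and applied to one factor of a product in [D2, ADP].

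## 2. Quoted results

We use the terminology of [BLGGT]. Base fields are totally real or CM. The letter $c$ denotes complex conjugation, $\epsilon$ is the cyclotomic character, and a bar denotes semisimplified reduction. We use local–global compatibility at all finite places [BLGGT, Theorem 2.1.1], [Ca].

For Galois representations, "polarized" includes "algebraic and totally odd". This property is preserved by restriction and tensor product. A totally odd two-dimensional algebraic representation over a totally real field is polarized by its determinant. "Automorphic" means attached to an RACP representation.

We say that $g\otimes\Pi$ is automorphic if $\rho_{g,\iota}|_{G_F}\otimes r_\iota(\Pi)$ is, where $F$ is the base field of $\Pi$. By Chebotarev's theorem this does not depend on $p$ or $\iota$.

At places above $p$, $\sim$ is the relation "connects" of [BLGGT, §1.4]. It is an equivalence relation compatible with restriction, direct sum and tensor product. A crystalline representation connects to its twists by unramified characters with trivial reduction. A representation is *diagonalizable* if it connects to a sum of crystalline characters. We write PD for "potentially diagonalizable".

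Let $\mathbb F=\overline{\mathbb F}_p$. Following [T2, Definition 2.20] and [GHT], a finite group $H\subset\mathrm{GL}(V)$ over $\mathbb F$ is *adequate* if its semisimple elements span $\operatorname{End}V$ and
$$H^1(H,\mathbb F)=0=H^1(H,\operatorname{End}(V)/\mathbb F).$$
Adequate groups are irreducible. Irreducible groups of order prime to $p$ are adequate.

**(F1) Base change and induction** ([AC, Chapter 3]; [BLGGT, Lemmas 2.2.1, 2.2.2, 2.2.4]). Let $R$ be a polarized representation of $G_F$. If $F'/F$ is solvable Galois and $R|_{G_{F'}}$ is irreducible, then $R$ is automorphic if and only if $R|_{G_{F'}}$ is. Suppose $I$ is polarized and induced from a character of a quadratic extension of $F$ that is CM. If $R\otimes I$ is regular and irreducible, then it is automorphic if and only if $R$ is.

**(F2) Enlarging fields** ([BLGGT, Lemma A.2.1]). There is a totally real solvable Galois extension $E/\mathbb Q$ that is linearly disjoint from a given number field and whose completions at finitely many given primes contain given local fields. To *enlarge* $F$ means to replace it by such an $FE$.

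**(F3) Irreducibility.**

- (a) The Zariski closure of the image of $\rho_{f,\iota}$ contains $\mathrm{SL}_2$. For large $p$, the residual image contains a conjugate of $\mathrm{SL}_2(\mathbb F_p)$ [Ri].
- (b) Given a regular compatible system over $F$, for a density one set of $p$ every irreducible $p$-adic member has irreducible reduction on $G_{F(\zeta_p)}$ [BLGGT, Proposition 5.3.2].
- (c) For a positive density set of $p$, the representations $r_\iota(\pi)$ are irreducible [PT].

Part (c) is needed only to remove the irreducibility hypothesis of [ADP].

**(F4) Large primes** ([BLGGT, Theorems 4.2.1 and 4.4.1, with §1.3]). Let $F$ be imaginary CM, with $F/F^+$ unramified at all finite places. Let $R$ be an automorphic $p$-adic representation of $G_F$ that is PD above $p$. Assume that $p>2(\dim R+1)$, that $\zeta_p\notin F$, and that $\bar R|_{G_{F(\zeta_p)}}$ is irreducible.

- (a) Every regular polarized representation that is PD above $p$ and has the same reduction and multiplier as $R$ is automorphic.
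- (b) Let $S$ be a finite set of finite places with $S\cap S^c=\emptyset$. Assume that $S\cup S^c$ contains the places above $p$ and all ramification of $R$ and its multiplier. For $v\in S$ choose a lift $\rho_v$ of $\bar R|_{G_{F_v}}$. Require it to be regular and PD if $v\mid p$. Otherwise require it to be *generic*, meaning $H^0(G_{F_v},(\operatorname{ad}\rho_v)(1))=0$. Then there is an automorphic $R'$ with the same reduction and multiplier, unramified outside $S\cup S^c$, such that for $v\in S$
$$R'|_{G_{F_v}}\sim\rho_v\quad(v\mid p),\qquad R'|_{I_v}\cong\rho_v|_{I_v}\quad(v\nmid p).$$

The last isomorphism holds because both representations are smooth points of the same component of the local lifting ring.

**(F5) Minimal lifting** ([T1, Theorem 7.1]; [T2, Corollary 7.3]). Let $p$ be odd and $F$ imaginary CM with $\zeta_p\notin F$. Let $R,R'$ be regular polarized representations of $G_F$, unramified outside $p$, with the same reduction and residual multiplier. Suppose that they are crystalline and connect at every place above $p$, and that $\bar R(G_{F(\zeta_p)})$ is adequate. Then $R$ is automorphic if and only if $R'$ is.

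**(F6) PD representations.** For odd $p$, the following are PD, as are their twists by algebraic characters.

- (a) Crystalline representations over unramified extensions of $\mathbb Q_p$ with weights in $[0,p-2]$ [BLGGT, Lemma 1.4.3].
- (b) Two-dimensional potentially Barsotti–Tate representations [GK, Lemma 4.4.1].
- (c) Two-dimensional crystalline representations of $G_{\mathbb Q_p}$ with weights $0,p$. The reducible case is [BLGGT, Lemma 1.4.3]. In the irreducible case the reduction is irreducible [BLZ, §4.1], so the main theorem of [Ba] applies.

**(F7) Adequacy in dimension two** ([BLGG, Proposition A.2.1]). For odd $p$, a finite irreducible subgroup of $\mathrm{GL}_2(\mathbb F)$ is adequate, except possibly if $p=5$, or if $p=3$ and its projective image is $A_4$.

## 3. A chain from $f$ to a CM form

A *form* is a regular algebraic cuspidal representation of $\mathrm{GL}_2(\mathbb A_{\mathbb Q})$, that is, a Tate twist of a newform of weight at least $2$. We twist $f$ to have trivial central character. This does not affect the theorem.

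A *link* between forms $g,g'$ is an isomorphism $\iota:\overline{\mathbb Q}_p\to\mathbb C$, with $p$ odd, such that:

- $g$ and $g'$ have different weights, and no local component of either is a twist of Steinberg;
- $\rho_{g,\iota}$ and $\rho_{g',\iota}$ are PD at $p$;
- $\bar\rho_{g,\iota}\cong\bar\rho_{g',\iota}$, and the image of $G_{\mathbb Q(\zeta_p)}$ is adequate.

Call a form *reachable* if a finite chain of links joins it to a CM form. Reachability is preserved by Dirichlet twists and by $\sigma\in\operatorname{Aut}(\mathbb C)$. Indeed, we can twist or conjugate the whole chain, using $\rho_{g^\sigma,\sigma\iota}=\rho_{g,\iota}$.

**Proposition 1.** *The form $f$ is reachable.*

### Cuspidal types

Let $q$ be an odd prime and $\theta$ a character of $\mathbb F_{q^2}^\times/\mathbb F_q^\times$ with $\theta^2\ne1$. Let $\Theta(\theta)=\Theta(\theta^{-1})$ be the associated cuspidal representation of $\mathrm{PGL}_2(\mathbb F_q)$, of dimension $q-1$.

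A form with trivial central character has *type $\theta$ at $q$* if its component at $q$, restricted to $\mathrm{GL}_2(\mathbb Z_q)$, contains $\Theta(\theta)$. That component is then supercuspidal. In its parameter, inertia acts by $\theta\oplus\theta^{-1}$ and Frobenius exchanges the two lines. So the local representation remains irreducible modulo $p\ne q$ unless $\theta^2$ has $p$-power order.

Fix $p$ and $\iota$. For even $k\in[2,p-1]$, define a character of $\mathbb F_{p^2}^\times/\mathbb F_p^\times$ by
$$\theta_k(x)=\iota\,[x^{1-p}]^{k/2},$$
where brackets denote the Teichmüller lift. Then $\theta_k^2$ has order $(p+1)/\gcd(k,p+1)$. Let $\chi_p$ be the quadratic character of conductor $p$.

Let $\mathcal C$ be one of the following classes of forms with trivial central character:

- those unramified outside $p$, where $p\ge5$;
- those unramified outside $pq$ and of a fixed type $\theta$ at $q\ne p$, where $p\ge5$, or $p=3$ and $q\equiv1\pmod 3$.

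**Lemma 2.** *An irreducible mod $p$ representation $\bar\rho$ arises from a form in $\mathcal C$ of weight $2$ and type $\theta_k$ at $p$ if and only if at least one of the following holds:*

- *$\bar\rho$ arises from a form in $\mathcal C$ of weight $k$, unramified at $p$;*
- *$\bar\rho\otimes\chi_p$ arises from a form in $\mathcal C$ of weight $p+1-k$, unramified at $p$.*

*Proof.* We recall the standard argument. Put $W_k=\operatorname{Sym}^{k-2}\otimes\det^{1-k/2}$. The Jordan–Hölder factors of $\Theta(\theta_k)$ modulo $p$ are
$$\overline W_k\quad\text{and}\quad\overline W_{p+1-k}\otimes{\det}^{(p-1)/2}.\tag{1}$$
To check this, put $j=k/2$. At a semisimple element whose eigenvalue ratio lifts to $z$, the Brauer characters in (1) sum to $p-1$ if $z=1$. Otherwise they sum to $0$ in the split case and to $-z^j-z^{-j}$ in the nonsplit case. These are the character values of $\Theta(\theta_k)$.

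Work over a large $p$-adic integer ring. Let $X$ be the trivial module for the first class, and a stable lattice in $\Theta(\theta)$ for the second. Let $\mathfrak m$ be the Hecke ideal of $\bar\rho$, and put $\Gamma=\mathrm{PSL}_2(\mathbb Z)=C_2*C_3$. Consider the functor
$$W\longmapsto H^1(\Gamma,X\otimes W)_{\mathfrak m}$$
on finitely generated modules with continuous $\mathrm{PGL}_2(\mathbb Z_p)$-action.

This functor is exact, because $H^0$ is Eisenstein and $H^2$ vanishes. The vanishing is clear for $p\ge5$. For $p=3$, the split torus of $\mathrm{PGL}_2(\mathbb F_q)$ permutes the $q-1$ eigenlines of the unipotent subgroup in $X$ simply transitively. As $q\equiv1\pmod3$, this torus contains a conjugate of $C_3$. So $X$ is free over the group ring of $C_3$, and $H^2$ again vanishes.

Hence the functor is nonzero on a lattice exactly when it is nonzero on some Jordan–Hölder factor of its reduction. Now apply (1) and the Eichler–Shimura isomorphism. ∎

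### Forms of level nine

At $q=3$ there is just one type, with $\theta$ of order $4$. Call a form *marked* if it has trivial central character, has this type at $3$, and is unramified elsewhere. Its weight is even.

**Lemma 3.** *Marked forms of weight $4$ or $10$ have CM.*

*Proof.* The type restricts to $\Gamma$ as the sum of the two cubic characters. For $W=\Theta(\theta)\otimes W_k$ with $k>2$,
$$\dim H^1(\Gamma,W)=\dim W-\dim W^{C_2}-\dim W^{C_3}.$$
This is $6-2-2=2$ for $k=4$ and $18-10-6=2$ for $k=10$. Each marked form contributes $2$, so there is at most one in each of these weights. Twisting by $\chi_3$ preserves marked forms, because the type is unique. So the form is its own twist and has CM. ∎

For $p\ge7$, call an even $k\in[2,p-1]$ *safe at $p$* if $p\equiv1\pmod{12}$ or $2k\notin\{p+1,p+3\}$.

**Lemma 4.** *If $g$ is marked and its weight $k$ is safe at $p$, then $\bar\rho_{g,\iota}(G_{\mathbb Q(\zeta_p)})$ is adequate.*

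*Proof.* By (F7) it suffices to prove irreducibility. The representation $\bar\rho_{g,\iota}$ is irreducible on $G_{\mathbb Q_3}$. If it is reducible on $G_{\mathbb Q(\zeta_p)}$, it is therefore induced from the quadratic subfield of $\mathbb Q(\zeta_p)$. The prime $3$ cannot split in that field, so $p\not\equiv1\pmod{12}$.

The projective image is dihedral of order prime to $p$, so the projective image of $I_p$ is cyclic. A generator exchanges the two inducing lines, since $p$ ramifies in the quadratic field. It therefore has order $2$. By Fontaine–Laffaille theory this order is $(p\pm1)/\gcd(k-1,p\pm1)$ for one choice of sign. Thus $2(k-1)=p\pm1$, a contradiction. ∎

**Lemma 5 (the move).** *Suppose that $k$, $k'$ and $k''=p+1-k'$ are safe at $p$, and that $\gcd(k,p+1)=\gcd(k',p+1)$. If all marked forms of weights $k'$ and $k''$ are reachable, so are all those of weight $k$.*

*Proof.* Let $g$ be marked of weight $k$. Lemma 2 gives a congruent form $g_1$ of weight $2$ and type $\theta_k$ at $p$, with the same type at $3$.

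The characters $\theta_k^2$ and $\theta_{k'}^2$ have the same order. So some $\sigma\in\operatorname{Aut}(\mathbb C)$ satisfies $(\sigma\theta_k)^2=\theta_{k'}^2$, which means that $\sigma\theta_k$ is $\theta_{k'}$ or $\theta_{k''}^{-1}$. The form $g_1^\sigma$ still has the unique type at $3$. By Lemma 2 it is congruent to a twist of a marked form of weight $k'$ or $k''$.

Both congruences are links, by Lemma 4 and (F6). Thus $g_1^\sigma$ is reachable, and hence so are $g_1$ and $g$. ∎

**Lemma 6.** *Every marked form is reachable.*

*Proof.* Start from Lemma 3 and apply Lemma 5 to the following rows in order.

| $k$ | $p$ | $k',\,k''$ |
|---|---|---|
| 2, 6, 8, 12 | 13 | 4, 10 |
| 16 | 19 | 8, 12 |
| 14 | 17 | 2, 16 |
| 18 | 19 | 6, 14 |
| 22 | 23 | 10, 14 |
| 20 | 37 | 16, 22 |
| 24 | 29 | 12, 18 |

For $k\ge26$ we use induction. For $x\ge25$ there is a prime in $(x,6x/5)$ [N]. Take such a prime $p$ for $x=k-1$, and put $N=p+1$. Then $5N/6<k<N$. The number $d=\gcd(k,N)$ is even, and $d\le N-k<N/6$. Write $N=dm$ and put
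$$b=\begin{cases}m/2+1&\text{if }m\equiv0\pmod4,\\ m/2+2&\text{if }m\equiv2\pmod4,\\ (3m\pm1)/4&\text{if $m$ is odd,}\end{cases}$$
with the sign chosen to make $b$ an integer. In each case $\gcd(b,m)=1$, and $k'=db$ satisfies
$$N/2+2\le k'<5N/6<k.$$
So $k$, $k'$ and $N-k'$ are safe at $p$, and the last two are smaller than $k$. Apply Lemma 5. ∎

### Proof of Proposition 1

Let $k$ be the weight of $f$. Choose a prime $q\equiv1\pmod{12}$ with $q>5k$ such that the image of $\bar\rho_f$ modulo $q$ contains $\mathrm{SL}_2(\mathbb F_q)$. Lemma 2, (F6) and (F7) link $f$ modulo $q$ to a form $g_1$ of weight $2$, of type $\theta_k$ at $q$, and unramified elsewhere.

Now work modulo $3$. The order of $\theta_k^2$ is prime to $3$ and greater than $5$. Also $q$ splits in $\mathbb Q(\zeta_3)$. So $\bar\rho_{g_1}(G_{\mathbb Q(\zeta_3)})$ is irreducible and its projective image is not $A_4$. It is adequate by (F7). Lemma 2, with $p=3$ and weight $2$, gives a congruent form $g_2$ of weight $2$. It has type $\theta_k$ at $q$, has the unique type at $3$, and is unramified elsewhere.

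Since $g_1$ and $g_2$ have equal weights, we insert a form between them. Multiply $g_1$ modulo $3$ by the Hasse invariant and apply the Deligne–Serre lifting lemma on $\Gamma_1(q^2)$. This gives a congruent newform $h$ of weight $4$ and level dividing $q^2$. It is supercuspidal at $q$, because its residual representation is irreducible there. By (F6)(b,c), $h$ is linked to both $g_1$ and $g_2$.

Finally, return to characteristic $q$. Lemmas 2 and 4 link $g_2$ to a twist of a marked form of weight $k$ or $q+1-k$; both weights are safe because $q\equiv1\pmod{12}$. That form is reachable by Lemma 6. ∎

## 4. Adequacy from pseudo-reflections

Let $p$ be odd, let $V$ have dimension $n\ge2$ over $\mathbb F=\overline{\mathbb F}_p$, and put $A=\operatorname{End}V$. A *pseudo-reflection* is an element $s\in\mathrm{GL}(V)$ such that $s-1$ has rank one.

**Proposition 7.** *Let $t>3n$ be a prime different from $p$. Let $H\subset\mathrm{GL}(V)$ be a finite irreducible group generated by pseudo-reflections of order $t$.*

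1. *For every $h\in\mathrm{GL}(V)$, the semisimple elements of $hH$ span $A$.*
2. *Every finite subgroup of $\mathrm{GL}(V)$ containing $H$ as a normal subgroup is adequate.*

*Proof.* For an idempotent $e$ of rank one, put $s_e(x)=1+(x-1)e$. Let $\mathcal E$ be the set of such $e$ with $s_e(\mu_t)\subset H$. It is stable under conjugation by $H$. For $b\in A$ we have $ebe=\operatorname{tr}(eb)e$ and
$$s_e(x)\,b\,s_e(x)^{-1}=x\,eb(1-e)+x^{-1}(1-e)be+ebe+(1-e)b(1-e).\tag{2}$$

**Step 1: $\mathcal E$ spans $A$.** Let $W$ be its span, and take $e\in\mathcal E$ and $b\in W$. Varying $x\in\mu_t$ in (2) shows that $eb(1-e)$ and $(1-e)be$ lie in $W$. So does $ebe$. Hence $eb,be\in W$, and $W$ is stable under left and right multiplication by $H$. By Burnside's theorem $W$ is a nonzero two-sided ideal, so $W=A$.

**Step 2: proof of (1).** Write $\nu(\Phi)$ for the number of distinct roots of a polynomial $\Phi$. Choose $g\in hH$ whose characteristic polynomial $\Phi$ has $\nu(\Phi)$ maximal. For $e\in\mathcal E$,
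$$\det(X-gs_e(x))=\Phi(X)\bigl(1-(x-1)\psi(X)\bigr),\qquad\psi(X)=\operatorname{tr}\bigl((X-g)^{-1}ge\bigr).\tag{3}$$

Suppose that $\Phi$ has a multiple root $\alpha$. The residue of $(X-g)^{-1}$ at $\alpha$ is the projector onto the generalized eigenspace. By Step 1 we can choose $e$ so that $\psi$ has nonzero residue at $\alpha$. In particular $\psi'\ne0$.

Write $\psi=C/D$ in lowest terms, with $D\mid\Phi$ monic of degree $d>\deg C$. The root $\alpha$ of $D$ is either a multiple root of $D$ or a root of $\Phi/D$. Hence
$$\nu(\Phi)\le\nu(\Phi/D)+d-1.$$
Choose $x\in\mu_t\setminus\{1\}$ such that $1/(x-1)$ is not a value of $\psi$ at a zero of $\psi'$ or of $\Phi$. This excludes at most $(2n-2)+n$ values. Then $D-(x-1)C$ has $d$ simple roots, none of them a root of $\Phi$. So (3) has $\nu(\Phi/D)+d$ distinct roots, contradicting maximality.

Thus $g$ has $n$ distinct eigenvalues. For any $e\in\mathcal E$, the discriminant of (3) has degree at most $2n-2$ in $x$ and is nonzero at $x=1$. So $gs_e(x)$ is semisimple for some $x\in\mu_t\setminus\{1\}$. The span in (1) therefore contains every $ge$, and equals $A$.

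**Step 3: $H^1(H,A/\mathbb F)=0$.** Let $\varepsilon^2=0$. A cocycle $\gamma$ gives lifts $\tilde g=(1+\varepsilon\gamma(g))g\in A[\varepsilon]^\times$ that are well defined and multiplicative modulo the scalars $1+\varepsilon\mathbb F$. An element of order prime to $p$ has a unique such lift of the same order. So for $e\in\mathcal E$, the group $s_e(\mu_t)$ lifts to $s_{\tilde e}(\mu_t)$ for a unique idempotent $\tilde e$ lifting $e$. By uniqueness, $geg^{-1}$ lifts to $\tilde g\tilde e\tilde g^{-1}$. We claim that
$$\operatorname{tr}(\tilde e\tilde e')=\operatorname{tr}(ee')\qquad(e,e'\in\mathcal E).\tag{4}$$

First suppose that $\kappa=\operatorname{tr}(ee')\ne1$. The characteristic polynomial of $w=s_e(x)s_{e'}(y)$ is $(X-1)^{n-2}Q(X)$, where
$$Q(X)=X^2-\bigl(x+y+(x-1)(y-1)\kappa\bigr)X+xy.$$
Fix $x\in\mu_t\setminus\{1\}$. The discriminant of $Q$ has degree at most $2$ in $y$ and is nonzero at $y=1$. Choose $y\in\mu_t\setminus\{1\}$ where it is nonzero. We have $Q(1)=(x-1)(y-1)(1-\kappa)\ne0$, and $w-1$ has rank at most $2$. So $w$ is semisimple, of order $m$ prime to $p$.

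Put $\tilde w=s_{\tilde e}(x)s_{\tilde e'}(y)$. Then $\tilde w^m=1+\varepsilon\lambda$ is scalar. If $n=2$, taking determinants gives $\lambda=0$. If $n>2$, note that $\ker e\ne\ker e'$ because $\kappa\ne1$. So $\tilde w$ fixes the free module $\ker\tilde e\cap\ker\tilde e'$ of rank $n-2$, and again $\lambda=0$. Thus $\tilde w$ has order prime to $p$, and its trace
$$n+(x-1)+(y-1)+(x-1)(y-1)\operatorname{tr}(\tilde e\tilde e')$$
lies in $\mathbb F$. This proves (4) when $\kappa\ne1$.

Now let $\kappa=1$. We may assume $e\ne e'$, and then $e$ and $e'$ do not commute. By Step 1 there is $b\in\mathcal E$ with $\operatorname{tr}(e[b,e'])\ne0$. Put $e'_z=s_b(z)e's_b(z)^{-1}$. By (2), $\operatorname{tr}(ee'_z)$ is a nonconstant linear combination of $z^{-1},1,z$, so it equals $1$ for at most two values of $z$. The difference $\operatorname{tr}(\tilde e\tilde e'_z)-\operatorname{tr}(ee'_z)$ is also a linear combination of $z^{-1},1,z$. By the first case it vanishes at $t-2\ge3$ points, hence identically. Taking $z=1$ proves (4).

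The $\tilde e$ span $A[\varepsilon]$ over $\mathbb F[\varepsilon]$, and the trace pairing is perfect. So by (4), every $\mathbb F$-linear relation among the $e$ also holds among the $\tilde e$. Hence $e\mapsto\tilde e$ extends to an $\mathbb F$-linear map $\phi:A\to A[\varepsilon]$. It preserves the trace pairing, and $\phi(gbg^{-1})=\tilde g\phi(b)\tilde g^{-1}$. The coefficient of $x$ in (2), and the identity $ebe=\operatorname{tr}(eb)e$, give
$$\phi(eb(1-e))=\tilde e\phi(b)(1-\tilde e),\qquad\phi(ebe)=\tilde e\phi(b)\tilde e.$$
Adding these gives $\phi(eb)=\phi(e)\phi(b)$, so $\phi$ is multiplicative. Every derivation of $A$ is inner, so $\phi$ is conjugation by some $1+\varepsilon Y$. Equivariance now gives $\gamma(g)=Y-gYg^{-1}$ in $A/\mathbb F$, as required.

**Step 4: proof of (2).** We have $H^1(H,\mathbb F)=0$ because $H$ is generated by elements of order $t$. So $H$ is adequate. If $H$ is normal in a finite group $H'$, then by (1) every coset contains an element of order prime to $p$. Hence $p\nmid[H':H]$, and restriction to $H$ is injective on cohomology. So $H'$ is adequate. ∎

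**Lemma 8.** *Let $\Delta\subset\mathrm{GL}(U)\times\mathrm{GL}(V)$ be finite, with $p\nmid\dim U$. Let $\Delta_U$ be the image of the first projection and $N\subset\mathrm{GL}(V)$ its kernel. Suppose that $\Delta_U$ and $N$ are adequate, and that the semisimple elements of $hN$ span $A$ for every $(g,h)\in\Delta$. Then the image of $\Delta$ in $\mathrm{GL}(U\otimes V)$ is adequate.*

*Proof.* The span of the semisimple elements contains $g\otimes A$ for every semisimple $g\in\Delta_U$, so it is everything. Inflation is injective on $H^1$, so we may check the two vanishing conditions on $\Delta$. Inflation–restriction gives $H^1(\Delta,\mathbb F)=0$.

Write $\operatorname{End}U=\mathbb F\oplus B$, with $B$ the trace zero part. Then
$$M:=\operatorname{End}(U\otimes V)/\mathbb F=(A/\mathbb F)\oplus(B\otimes A).$$
Adequacy of $N$ gives $H^1(N,A)=0$ and $(A/\mathbb F)^N=0$. Hence $H^1(N,M)=0$ and $M^N=B$. So $H^1(\Delta,M)=H^1(\Delta_U,B)=0$. ∎

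## 5. Replacing $\pi$

Fix a finite Galois extension $K/\mathbb Q$, a finite set $\mathcal P$ of odd primes, and an integer $a>k$, where $k$ is the weight of $f$. Call a field *admissible* if it is imaginary CM, solvable Galois over $\mathbb Q$, and linearly disjoint from $K$. An irreducible representation is *primitive* if it permutes the summands of no nontrivial direct sum decomposition.

**Proposition 9.** *There are an admissible field $F$, an RACP representation $\Pi$ of $\mathrm{GL}_n(\mathbb A_F)$, a prime $t>3n$ outside $\mathcal P$, and a finite place $w$ of $F$ unramified in $FK$, with these properties.*

1. *$\Pi$ is potentially unramified at every finite place. Its Hodge–Tate weights at each embedding differ pairwise by at least $a$.*
2. *For every $p\in\mathcal P$ and every $\iota:\overline{\mathbb Q}_p\to\mathbb C$, the representation $\bar r_\iota(\Pi)$ is irreducible and primitive. The image of $I_w$ is generated by a pseudo-reflection of order $t$.*
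3. *If $f\otimes\Pi$ is automorphic, so is $f\otimes\pi$.*

We apply one construction twice.

### Good primes

Let $F_0$ be $\mathbb Q$ or admissible. Let $\Pi_0$ be an RACP representation of $\mathrm{GL}_n(\mathbb A_{F_0})$ with $f\otimes\Pi_0$ regular. For a prime $\ell$ and a choice of $\iota$, write $\rho=\rho_{f,\iota}|_{G_{F_0}}$ and $r=r_\iota(\Pi_0)$. Call $\ell$ *good* if:

- $\ell>4n+2$, $\ell\notin\mathcal P$ and $\zeta_\ell\notin F_0$;
- $\rho$ and $r$ are PD above $\ell$;
- $\bar\rho\otimes\bar r$ is irreducible on $G_{F_0(\zeta_\ell)}$.

*Outside a set of density zero, $\ell$ is good whenever $r$ is irreducible.* Indeed, $\rho\otimes r$ is then semisimple, with endomorphism algebra
$$\overline{\mathbb Q}_\ell\oplus\operatorname{Hom}_{G_{F_0}}(\operatorname{ad}^0\rho,\operatorname{End}r).$$
By (F3)(a), $\operatorname{ad}^0\rho$ is irreducible. If it embedded in $\operatorname{End}r$, two Hodge–Tate weights of $r$ would differ by $k-1$, contradicting regularity. So $\rho\otimes r$ is irreducible, and (F3)(b) and (F6)(a) apply.

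### The construction

Let $\ell$ be good. Choose each extension of $F_0$ below to be linearly disjoint from the compositum of $F_0K$ and the field cut out by $\bar\rho\oplus\bar r\oplus\bar\epsilon$.

If $F_0=\mathbb Q$, first replace it by an imaginary quadratic field. Let $T$ consist of $2$, $\ell$, and the primes at which $F_0$, $\Pi_0$ or the multiplier ramifies. Enlarge $F_0$ to an admissible field $F_1$ such that the places above $T$ are split over $F_1^+$, and $\bar r\oplus\bar\epsilon$ is trivial at them. Then $F_1/F_1^+$ is unramified at all finite places.

Now choose any finite set $\Sigma$ of places of $F_1$ prime to $\ell$, with $\Sigma\cap\Sigma^c=\emptyset$, and generic local lifts of $\bar r$ at these places. Apply (F4)(b), using the following lifts at one place of each conjugate pair:

- at $\Sigma$, the chosen lifts;
- above $\ell$, the lift $1\oplus\epsilon^{-a}\oplus\dots\oplus\epsilon^{-(n-1)a}$;
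- at the remaining pairs above $T$, the trivial lift.

We obtain an RACP representation $\Pi_1$ over $F_1$ with the chosen inertial behaviour on $\Sigma$. Its behaviour at conjugate places is determined by the polarization. Outside $\Sigma\cup\Sigma^c$ it is potentially unramified, and it is unramified if the place is also not above $T$. Its Hodge–Tate weights have gaps $a$.

If $f\otimes\Pi_1$ is automorphic, then (F4)(a) shows that $(\rho\otimes r)|_{G_{F_1}}$ is automorphic. By (F1), so is $f\otimes\Pi_0$.

### Proof of Proposition 9

**First application.** By (F3)(c) there is a good prime $\ell$ for $\pi$. Take $\Sigma=\{u\}$ with $u\mid2$. At $u$, use $\operatorname{Sym}^{n-1}$ of a nonsplit extension of $1$ by $\epsilon$, with the cocycle scaled so that the reduction is trivial. This is a Steinberg parameter, hence generic.

The resulting $\Pi_1$ over $F_1$ is a twist of Steinberg at $u$. For every odd prime $t$, its $t$-adic representation is semisimple and is indecomposable at $u$, so it is irreducible. The good primes for $\Pi_1$ therefore have density one.

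**Choice of $t$.** Let $q_u=2^b$ be the residue cardinality at $u$, and put $e=b\,n\,n!$. For each prime $s\mid e$, adjoining $2^{1/s^2}$ to $\mathbb Q(\zeta_{e^2})$ gives an extension of $s$-power degree. It is nontrivial, because $\mathbb Q(2^{1/s^2})$ is not Galois over $\mathbb Q$.

By Chebotarev's theorem, there is thus a positive density of primes $t\equiv1\pmod{e^2}$ modulo which $2$ is not an $s^2$-th power for any prime $s\mid e$. For these primes, $e$ divides the order of $2$ modulo $t$. Choose such a $t$ that is good for $\Pi_1$. Then $n\cdot n!$ divides the order of $q_u$ modulo $t$.

Let $\bar r$ now be the mod $t$ representation of $\Pi_1$. An arithmetic Frobenius lift at $u$ has cyclotomic character $q_u$ and eigenvalues of the form $\alpha,\alpha q_u,\dots,\alpha q_u^{n-1}$. Take a power $\tau$ of it such that $\bar\epsilon(\tau)$ has order $n\cdot n!$. Then, for some $\beta\ne0$,
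$$\bar\epsilon(\tau^{n!})\text{ has order }n,\qquad\det\bigl(X-\bar r(\tau^{n!})\bigr)=X^n-\beta.\tag{5}$$

**Second application.** Begin the construction for $\Pi_1$ and $t$. It gives a field $F$ and a set $T$, and we still have to choose $\Sigma$. The image of $\bar r\oplus\bar\epsilon$ is unchanged over $F$, so we may take $\tau\in G_F$ in (5).

Let $L$ be the compositum of all extensions of $F$ of degree at most $n$ that are unramified outside $T\cup\mathcal P$. It is finite by Hermite's theorem. It is Galois over $F$, with group of exponent dividing $n!$, so $\tau^{n!}$ acts trivially on $L$.

By Chebotarev's theorem, choose degree one places $v,w$ of $F$ such that:

- they lie over distinct primes outside $T\cup\mathcal P$ that are unramified in $FK$;
- $v$ splits completely in $L$, and $\mathrm{Frob}_v$ is conjugate to $\tau^{n!}$ under $\bar r\oplus\bar\epsilon$;
- $\bar r\oplus\bar\epsilon$ is trivial at $w$.

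Both places are split over $F^+$. Take $\Sigma=\{v,w\}$, with the following lifts.

At $w$, use $\xi\oplus1^{\oplus(n-1)}$, where $\xi$ is a ramified character of order $t$. It exists because $q_w\equiv1\pmod t$.

At $v$, the residue cardinality $q_v$ has order $n$ modulo $t$. Choose a finite order character $\chi$ of the Galois group of the unramified extension of $F_v$ of degree $n$, such that $\chi$ has order $t$ on inertia and $\bar\chi(\mathrm{Frob})=\beta$. By (5), $\operatorname{Ind}\chi$ lifts $\bar r|_{G_{F_v}}$. Inertia acts on it by $n$ distinct characters of order $t$, which Frobenius permutes cyclically.

Both lifts have finite image, so they are generic. Let $\Pi$ be the result of the construction. It satisfies (1) and (3).

**Proof of (2).** Let $p\in\mathcal P$. Since $p\ne t$, reduction modulo $p$ preserves the inertial characters at $v$ and $w$. This gives the assertion about $I_w$. It also shows that $\bar r_\iota(\Pi)|_{G_{F_v}}$ is irreducible.

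Suppose that $G_F$ permutes the summands of a nontrivial decomposition. There are at most $n$ summands. Inertia at $v,w,v^c,w^c$ has image of prime order $t>n$, so it fixes each summand. The permutation action is therefore unramified outside $T\cup\mathcal P$, and it factors through $\operatorname{Gal}(L/F)$. But then $G_{F_v}$ fixes each summand, contradicting its irreducibility. ∎

## 6. Proof of the theorem

By Proposition 1, fix a chain of links from $f$ to a CM form. It has at least one link, since $f$ does not have CM.

**Auxiliary data.** Consider one link, with residue characteristic $p$ and representations $\rho,\rho'$. Let $K_0$ be the field cut out by $\bar\rho\oplus\bar\epsilon$. Choose an imaginary quadratic field $M_0\not\subset K_0$ in which $p$ splits. Choose a prime that splits in $M_0$ and is unramified in $K_0$, and a quadratic character $\eta$ of $G_{M_0}$ ramified at exactly one of the two places above it.

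The mod $p$ representation $J=\operatorname{Ind}_{G_{M_0}}^{G_{\mathbb Q}}\eta$ is irreducible on $G_{K_0}$, and its image is a $2$-group. By Lemma 8, the four-dimensional representation $U=\bar\rho\otimes J$ has adequate image on $G_{\mathbb Q(\zeta_p)}$.

Make these choices for every link. Let $K$ be the compositum of all the fields $K_0$, all the fields cut out by the representations $J$, and the CM field of the last form. Let $\mathcal P$ be the set of residue characteristics of the links. Let $a$ be twice the largest weight in the chain. Take $F,\Pi,t,w$ from Proposition 9. It suffices to prove that $f\otimes\Pi$ is automorphic.

**Adequacy.** Fix a link $\iota$ between $g$ and $g'$, and put $r=r_\iota(\Pi)$. Let $H$ be the normal closure of $\bar r(I_w)$ in $\bar r(G_F)$. By Clifford's theorem and primitivity, $\bar r|_H$ is isotypic. Since $H$ contains a pseudo-reflection, the multiplicity is one. So $H$ is irreducible, and Proposition 7 applies to it.

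As $w$ is unramified in $FK$, we have $H\subset\bar r(G_{FK})$. The group $G_{FK}$ acts trivially on $U$. As $F$ is linearly disjoint from $K$, the image of $G_{F(\zeta_p)}$ on $U$ is adequate. Proposition 7 and Lemma 8 now show that
$$(\bar\rho\otimes J\otimes\bar r)(G_{F(\zeta_p)})\ \text{ is adequate.}\tag{6}$$
In particular $\rho\otimes r$ and $\rho'\otimes r$ are irreducible. They are regular by the choice of $a$.

**Crossing a link.** We show that $g\otimes\Pi$ is automorphic if and only if $g'\otimes\Pi$ is. By (F1) we may enlarge $F$ for this purpose. We always do so linearly disjointly from the compositum of $FK$ and the field cut out by $\bar r$. This preserves (6) and the condition $\zeta_p\notin F$.

First enlarge $F$ so that, at every place $v\mid p$ of $F^+$,
$$\rho|_{G_{F_v^+}}\sim\chi_{v,1}\oplus\chi_{v,2}$$
with crystalline characters $\chi_{v,j}$, and likewise for $\rho'$. Each such $v$ splits as $v_1v_2$ in the CM field $M=F^+M_0$.

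The two Hodge–Tate weights of $\rho$ have the same sum at every embedding. By the existence theorem for algebraic Hecke characters of CM fields, there is therefore an algebraic character $\psi$ of $G_M$ whose weights at each $v_j$ are those of $\chi_{v,j}$. Multiplying by a Teichmüller lift, we arrange that $\bar\psi=\eta|_{G_M}$. Put
$$I=\operatorname{Ind}_{G_M}^{G_{F^+}}\psi.$$
This representation is totally odd, hence polarized, and it reduces to $J$. Construct $I'$ from $\rho'$ in the same way.

Each character $\psi|_{G_{M_{v_j}}}\chi_{v,j}^{-1}$ is de Rham of weight zero, hence potentially unramified. Enlarge $F$ again so that these characters, and their analogues for $\rho'$, become unramified with trivial reduction. Then $I\sim\rho$ and $I'\sim\rho'$ at all places above $p$.

We may also arrange that $\rho,\rho',I,I',r$ are unramified outside $p$ and crystalline above $p$. This is possible because $g,g'$ have no Steinberg components and $\Pi$ is potentially unramified. Consider the polarized representations
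$$R=\rho\otimes I'\otimes r,\qquad R'=\rho'\otimes I\otimes r$$
of $G_F$. They satisfy the hypotheses of (F5):

- They have the same residual multiplier and the same reduction $\bar\rho\otimes J\otimes\bar r$, whose image on $G_{F(\zeta_p)}$ is adequate by (6).
- They are regular. The four Hodge–Tate weights of $\rho\otimes\rho'$ are distinct because $g$ and $g'$ have different weights, and they lie in an interval of length less than $a$.
- Above $p$, both connect to $\rho\otimes\rho'\otimes r$.

So $R$ is automorphic if and only if $R'$ is. By (F1) we may remove the induced factors $I'$ and $I$. This proves the equivalence.

**Conclusion.** If $g$ is the CM form at the end of the chain, then $g\otimes\Pi$ is automorphic by (F1). Crossing the links one at a time shows that $f\otimes\Pi$ is automorphic. By Proposition 9(3), so is $f\otimes\pi$. ∎
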